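\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Kom}{Kom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gr}{gr}
\newcommand{\inp}[1]{\langle #1 \rangle}
\newcommand{\inpp}[1]{\langle\langle #1 \rangle\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
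\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Handle slides at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Cooper and Krushkal that the element $\omega_N$,
from which the $\SU(2)$ quantum invariants of $3$-manifolds are constructed, has
a categorification invariant under handle slides for every $N$. The handle slide is a
canonical chain map whose cone is built from the $N$th universal projector. It
becomes an isomorphism in a non-zero Verdier quotient of a derived annular
category. We also show that the cosets in which the conjecture is formulated are
classified by their Euler characteristics.
\end{abstract}

\maketitle

\section{Introduction}

The Reshetikhin-Turaev invariant of a $3$-manifold is computed by labelling the
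components of a surgery link with an element $\omega_N$ of the skein module of the
annulus \cite{RT, Lickorish}. A strand can be slid over $\omega_N$ once the Jones-Wenzl
projector $p_N$ has been set to zero. Cooper and Krushkal \cite{CK} imitate this in
Khovanov homology. They replace $p_N$ by the chain complex $P_N$ of \cite{CKproj},
and work with cosets of the ideal $\inpp{P_N}$ that it generates. For $N=2$ and
$N=3$, using explicit formulas for $P_N$, they found objects whose cosets are invariant
under handle slides, and they conjectured that $\omega_N$ has such a categorification
for all $N$ \cite[5.4, 5.8, 5.11]{CK}. In this paper we prove the conjecture, and we
lift the handle slide from an equality of cosets to a canonical exact triangle.

Here is a more precise description. Mark two points on the outer boundary of an
annulus, and let $I$ and $J$ be the arcs joining them on the two sides of the hole.
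For every $k$ we construct a complex $\Theta_k$ in the annulus. It is determined up to
homotopy by a universal property, and its Euler characteristic is
$$[k+1]\phi_k+[k-1]\phi_{k-2}+[k-3]\phi_{k-4}+\cdots,$$
where $\phi_j$ is the annular closure of $p_j$. Thus
$\Omega=\Theta_{N-1}\oplus\Theta_{N-2}$ categorifies $\omega_N$ modulo $p_N$. Theorem
\ref{triangle} gives, for every $N\geq 2$, exact triangles
\begin{equation}\label{intro triangles}
\Theta_{N-2}J\longrightarrow\Theta_{N-1}I\longrightarrow C^I,\qquad
\Theta_{N-2}I\longrightarrow\Theta_{N-1}J\longrightarrow C^J,
\end{equation}
in which $C^I$ and $C^J$ are each built from copies of a single partial trace of $P_N$. The
conjecture is deduced in theorem \ref{conjecture}. We work over the ring $\Z[\alpha]$ used
in \cite{CK}, and need no formula for $P_N$.

We also determine how much a coset remembers. On any connected surface with boundary, two complexes
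lie in the same coset if and only if their Euler characteristics agree modulo $p_N$
(theorem \ref{classification}), and the localization of the homotopy category at $\inpp{P_N}$ is trivial
(corollary \ref{trivial}). So the coset of a labelled link contains nothing beyond its
classical quantum invariant, and an equality of cosets is in the end a statement about
Euler characteristics. The triangles (\ref{intro triangles}) say more. They are
constructed in a derived version of the annular category, where the Verdier quotient by
the complexes built from the two partial traces of $P_N$ is not zero. We identify this quotient in theorem
\ref{quotient}, and in it the handle slide is an isomorphism $\Omega I\cong\Omega J$ of
non-zero objects.

The closest later work is that of Hogancamp, Rose and Wedrich. In \cite{HRW1} they construct, in
characteristic zero, an ind-object which is invariant under handle slides without any
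quotient. As they point out, it does not categorify any $\omega_N$. We borrow their
observation that such an object should represent the dual of the planar evaluation functor; $\Theta_k$
represents a truncation of this functor in the derived setting. The derived annular category is due to
Gorsky, Hogancamp and Wedrich \cite{GHW}. It is extended to other surfaces in
\cite{HRW2}, where a derived form of the object of \cite{HRW1} is announced as future work. A
different approach to roots of unity uses $p$-differentials \cite{KhH, QRSW}.

Sections \ref{TL section} and \ref{cat section} fix notation. Cosets are classified in section
\ref{localization}, by means of a theorem of Thomason. Section \ref{derived} describes the derived
annular category and a procedure for attaching projectors to a complex. The objects $\Theta_k$ and the
handle slides are constructed in section \ref{slides}.

\section{Temperley-Lieb spaces and the magic element}\label{TL section}

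This section recalls the decategorified setting, following \cite{CK}. Throughout, $N\geq2$ and $\Sigma$ is a
compact connected oriented surface with non-empty boundary, carrying a finite set of marked points on
$\partial\Sigma$. A \emph{diagram} is a compact $1$-manifold properly embedded in $\Sigma$ whose boundary is the set of marked
points. It is \emph{reduced} if none of its circles bounds a disk.

\subsection{Restricted coefficients}
Let $[n]=(q^n-q^{-n})/(q-q^{-1})$. The space $\TL(\Sigma)$ is the free $\Z[q,q^{-1}]$-module on isotopy
classes of reduced diagrams, and a circle bounding a disk counts as the scalar $[2]$. Set
$$R^N=\Z\big[q,q^{-1},[2]^{-1},\ldots,[N]^{-1}\big]\subset\Z((q)),\qquad
\TL^N(\Sigma)=\TL(\Sigma)\otimes R^N.$$
The projector $p_N$ is defined over $R^N$. The \emph{ideal} $\inp{p_N}\subset\TL^N(\Sigma)$ is spanned by the
elements obtained by placing $p_N$ in a disk $D^2$ in the interior of $\Sigma$, and any element of
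$\TL^N(\Sigma\smallsetminus D^2)$ outside it. The planar trace of $p_N$ is $[N+1]$, so
$\inp{p_N}$ contains all multiples of $[N+1]$.

\subsection{The annulus}\label{annulus}
For $s=0,2$ let $A_s$ be the annulus with $s$ marked points on its outer boundary. The reduced diagrams in
$A_0$ are the powers $X^j$ of the core circle $X$. Those in $A_2$ are $X^jI$ and $X^jJ$, where $I$
and $J$ are the two arcs joining the marked points.

Let $\phi_k$ be the result of inserting $p_k$ into the $k$ parallel strands of $X^k$. Then $\phi_0=1$,
$\phi_1=X$ and $X\phi_k=\phi_{k+1}+\phi_{k-1}$, and the substitution $X=[2]$ takes $\phi_k$ to $[k+1]$.
Similarly, for $T=I,J$ let $\psi_k^T$ be the result of inserting $p_k$ into the $k$ parallel strands of $X^{k-1}T$. Put
\begin{equation}\label{theta}
\theta_k=\sum_{0\leq j\leq k,\ j\equiv k\ (2)}[j+1]\,\phi_j .
\end{equation}
The \emph{magic element} is
$$\omega_N=\sum_{j=0}^N[j+1]\,\phi_j\equiv\theta_{N-1}+\theta_{N-2}\pmod{\inp{p_N}}.$$

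We write $(\ ,\ )$ for the bilinear form in which the $\phi_k$ are orthonormal. By the recursion above,
$(X^i,X^j)=(1,X^{i+j})$ is the number of crossingless matchings of $i+j$ points.

\section{Categorification of Temperley-Lieb spaces}\label{cat section}

Let $\Bbbk=\Z[\alpha]$, with $\alpha$ in degree $4$. The objects of Bar-Natan's category $\Cob(\Sigma)$
\cite{DBN} are diagrams. The $\Bbbk$-module $\Hom(D,D')$ is spanned by dotted cobordisms in
$\Sigma\times[0,1]$, modulo isotopy and the following local relations: a sphere is $0$, a sphere with a
dot is $1$, two dots equal $\alpha$, and a neck is the sum of the two ways of compressing it and dotting one side.
If there are $2n$ marked points, the degree of a cobordism is $n$, minus its Euler characteristic, plus
twice the number of dots. We adjoin finite sums and shifts, a map $q^iD\to q^jD'$ being a morphism of
degree $i-j$. A circle bounding a disk is then isomorphic to $q\emptyset\oplus q^{-1}\emptyset$, and the split
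Grothendieck group is $\TL(\Sigma)$ \cite[3.1]{CK}.

In a disk with $2n$ marked points there is a natural isomorphism
\begin{equation}\label{disk hom}
\Hom(D,D')\cong q^n\Hom(\emptyset,\bar D\cup D'),
\end{equation}
where $\bar D\cup D'$ is obtained by gluing the mirror image of $D$ to $D'$. If $\bar D\cup D'$ has $c$ circles,
this module is free of graded rank $q^n[2]^c$. In particular, the morphisms between crossingless matchings
lie in positive degrees, apart from integer multiples of the identities.

On a general $\Sigma$, neck cutting shows that $\Hom(D,D')$ is spanned by dotted incompressible surfaces without
spheres. If $D$ and $D'$ are reduced, every disk component of such a surface meets $\partial\Sigma\times[0,1]$.
So again there are no morphisms of negative degree.

\subsection{Complexes and their Euler characteristics}
Our differentials lower the homological degree, and $C[1]_i=C_{i-1}$. The arrows in \cite{CKproj, CK} point the other
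way. Reversing all cobordisms is an anti-equivalence between the two conventions which preserves ideals, cosets and Euler characteristics.

Call a complex $C$ \emph{tame} if it is bounded below and, when each $C_i$ is written as a finite sum of shifts $q^jD$
of reduced diagrams, the least exponent $j$ in $C_i$ tends to infinity with $i$. This is the convergence condition under which we
understand the Euler characteristic
$$\chi(C)=\sum_i(-1)^i[C_i],$$
a Laurent series in $q$ whose coefficients are integer combinations of reduced diagrams. It is a homotopy invariant.
Indeed, since there are no morphisms of negative degree, retaining only the summands with a given exponent $j$ is an additive functor. It takes
tame complexes to bounded ones, for which see \cite{Rose}.

Let $\Kom(\Sigma)$ be the category of tame complexes and $\Ho(\Kom(\Sigma))$ its homotopy category, which is
triangulated. As in \cite[3.5]{CK}, $\Kom^N(\Sigma)$ is the full subcategory of complexes with $\chi(C)\in\TL^N(\Sigma)$.

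\begin{theorem}[\cite{CKproj}, see also \cite{Rozansky}]\label{projector}
For every $k\geq0$ there is a tame complex $P_k$ in the rectangle with $k$ points on the top and $k$ on the bottom, such that
$\chi(P_k)=p_k$ and:
\begin{enumerate}
\item $P_k$ vanishes in negative homological degrees and is the identity diagram $1_k$ in degree zero. Its other summands
have the form $q^jD$, with $j\geq0$ and $D\neq1_k$ reduced.
\item $P_k$ becomes contractible when two adjacent top points, or two adjacent bottom points, are joined by a turnback.
\end{enumerate}
\end{theorem}

\section{Localization}\label{localization}

In this section we classify the cosets of \cite{CK}. The argument has two parts: the ideal is dense, and the Euler
characteristic detects the Grothendieck group of tame complexes.

\begin{definition}[Ideal and cosets, {\cite[4.1, 4.5, 4.7]{CK}}]
The \emph{ideal} $\inpp{P_N}\subset\Ho(\Kom^N(\Sigma))$ is the smallest full subcategory, closed under isomorphisms, shifts and cones, which
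contains every complex obtained by gluing $P_N$ to an object of $\Kom^N(\Sigma\smallsetminus D^2)$. The \emph{cosets} $B+\inpp{P_N}$ are the classes of
the equivalence relation generated by $B\sim B'$ whenever some chain map $B\to B'$ has its cone in $\inpp{P_N}$.
\end{definition}

A triangulated subcategory is \emph{dense} if every object of the ambient category is a direct summand of one of its objects.
For $N=2$ the next lemma is essentially \cite[4.11]{CK}.

\begin{lemma}\label{dense}
The ideal $\inpp{P_N}$ is dense in $\Ho(\Kom(\Sigma))$.
\end{lemma}

\begin{proof}
We first show that $q^{-N}\emptyset$ is a summand of the planar trace $\Tr(P_N)$. The functor $\Hom(\emptyset,-)$ identifies
sums of shifted closed diagrams in a disk with free graded $\Bbbk$-modules of finite rank. By (\ref{disk hom}) it is therefore enough to split the chain map
$\Bbbk\to\Hom(1_N,P_N)$ which sends $1$ to the identity of $1_N$.

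Let $x_i$ be a dot near the $i$th top point, so that $\End(1_N)=\Bbbk[x_1,\ldots,x_N]/(x_i^2-\alpha)$. Define a ring map
$$\lambda:\End(1_N)\to\Z[x],\qquad x_i\mapsto(-1)^ix,\quad\alpha\mapsto x^2 .$$
Suppose that $f$ factors through a matching $D\neq1_N$. Some arc of $D$ joins top points $i$ and $i+1$, so $(x_i-x_{i+1})f=0$.
Then $2x\lambda(f)=0$, and hence $\lambda(f)=0$. Thus $\lambda$ vanishes on boundaries. Following it by the projection
$\Z[x]=\Bbbk\oplus\Bbbk x\to\Bbbk$ gives the splitting.

Now let $C$ be tame. The complex $C\oplus C[1]$ has Euler characteristic zero, so it lies in $\Kom^N(\Sigma)$. Push it off a
neighborhood of an unmarked boundary point and place $\Tr(P_N)$ there. The result lies in $\inpp{P_N}$ and has $q^{-N}C$ as a summand.
\end{proof}

\begin{lemma}\label{swindle}
The Euler characteristic is injective on the Grothendieck group of the triangulated category $\Ho(\Kom(\Sigma))$.
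\end{lemma}

\begin{proof}
Every element of the group is the class of a complex $C$, which we may take to vanish in negative degrees. Let $\gr C$ be $C$
with the zero differential, and let $C_{\geq i}$ be the quotient complex formed by the terms of degree at least $i$. The complex
$U=\bigoplus_{i\geq1}C_{\geq i}$ consists of $m$ copies of $C_m$ in degree $m$, so it is tame. The sum of the projections
$C_{\geq i}\to C_{\geq i+1}$, $i\geq 0$, gives a degreewise split exact sequence
$$0\to\gr C\to C\oplus U\to U\to0 .$$
Hence $[C]=[\gr C]$.

Suppose $\chi(C)=0$. Each shifted reduced diagram occurs finitely many times in $\gr C$, and equally often in even and odd
degrees. Pairing the occurrences, write $\gr C=\bigoplus_t(B_t[a_t]\oplus B_t[b_t])$ with $b_t-a_t$ positive and odd. Put
\begin{align*}
F&=\textstyle\bigoplus_t\big(B_t[a_t]\oplus B_t[a_t+2]\oplus\cdots\oplus B_t[b_t-1]\big),\\
F'&=\textstyle\bigoplus_t\big(B_t[a_t+1]\oplus B_t[a_t+3]\oplus\cdots\oplus B_t[b_t-2]\big).
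\end{align*}
These complexes are tame, because only finitely many $t$ have $a_t$, or the exponent of $q$ in $B_t$, below a given bound. Since
$\gr C\oplus F'\oplus F'[1]\cong F\oplus F[1]$, we get $[\gr C]=0$.
\end{proof}

\begin{theorem}\label{classification}
A complex $C\in\Kom^N(\Sigma)$ lies in $\inpp{P_N}$ if and only if $\chi(C)\in\inp{p_N}$. The Euler characteristic is a
bijection from the set of cosets of $\inpp{P_N}$ to $\TL^N(\Sigma)/\inp{p_N}$.
\end{theorem}

\begin{proof}
Thomason proved that if $\mathcal I$ is a strictly full dense triangulated subcategory of an essentially small triangulated category
$\mathcal D$, then an object lies in $\mathcal I$ exactly when its class lies in the image of $\K_0(\mathcal I)\to\K_0(\mathcal D)$
\cite[Theorem 2.1]{Thomason}. By lemmas \ref{dense} and \ref{swindle}, $C$ lies in $\inpp{P_N}$ exactly when $\chi(C)$ lies in the group generated by the Euler
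characteristics of the generators of $\inpp{P_N}$.

On any surface, every element of $\TL^N$ is the Euler characteristic of a tame complex with zero differential: place each
term $\pm q^jD$ in degree $2|j|$ or $2|j|+1$, according to its sign. So the group in question is $\inp{p_N}$, and the map from cosets to $\TL^N(\Sigma)/\inp{p_N}$ is well defined
and onto. It is injective because, if $\chi(B)\equiv\chi(B')$, the cone of the zero map $B\to B'$ lies in $\inpp{P_N}$.
\end{proof}

\subsection{On the brusque quotient}
The brusque quotient of \cite[4.4]{CK} is the localization of $\Ho(\Kom^N(\Sigma))$ at a class of maps with cones in $\inpp{P_N}$. In particular it
inverts the maps between $0$ and each object of $\inpp{P_N}$.

\begin{corollary}\label{trivial}
Any functor on $\Ho(\Kom^N(\Sigma))$ which inverts $Q\to0$ for all $Q\in\inpp{P_N}$ is isomorphic to a constant functor. The
brusque quotient is equivalent to the zero category.
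\end{corollary}

\begin{proof}
By lemma \ref{dense} every map $C\to0$ is a retract of such a map $Q\to0$, and a retract of an isomorphism is an isomorphism. So the maps $C\to0$ give
a natural isomorphism to a constant functor. The morphisms of a localization are generated by the original ones and inverses of these, and the second statement follows.
\end{proof}

Isomorphism in the brusque quotient is therefore coarser than equality of cosets, contrary to \cite[4.6]{CK}. The handle slide theorems of
\cite{CK} concern cosets and are not affected.

\section{The derived annular category}\label{derived}

In this section we describe dg categories $\cA_0$ and $\cA_2$ which refine $\Cob(A_0)$ and $\Cob(A_2)$. Up to conventions,
$\cA_0$ is the dg horizontal trace \cite{GHW} of Bar-Natan's $2$-category, and both are instances of the construction in \cite{HRW2}. We prove the properties that we need.

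\subsection{The dg categories}
Cut the annulus along a radial arc, the \emph{seam}, to obtain a rectangle whose top and bottom are glued and whose right side is the outer boundary. Let
$\cB_s(n,m)$ be the category $\Cob$ of a rectangle with $n$ marked points on the bottom, $m$ on the top and $s$ on the right side, and write $\cB=\cB_0$. We write $ba$ for $b$ stacked on top of $a$,
and likewise for cobordisms. Rectangles may have any height, including zero, so that stacking is associative and unital. The
canonical isomorphisms which come from resizing rectangles are suppressed.

The objects of $\cA_s$ are the diagrams $Z\in\cB_s(n,n)$, $n\geq0$. For $Z\in\cB_s(n,n)$ and $Z'\in\cB_s(m,m)$ set
\begin{equation}\label{bar}
\cA_s(Z,Z')_r=\bigoplus_{a_0,\ldots,a_r}\Hom(a_rZ,Z'a_0)\otimes\bigotimes_{i=1}^r\Hom(a_{i-1},a_i),
\end{equation}
where the $a_i$ are diagrams in $\cB(n,m)$ and tensor products are over $\Bbbk$. This is a simplicial module. The two outer faces of $(g;f_1,\ldots,f_r)$ form
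$Z'f_1\circ g$ and $g\circ f_rZ$, the other faces compose consecutive $f_i$, and degeneracies insert identities. If $(g';f'_1,\ldots,f_r')$ is an $r$-simplex from $Z'$ to
$Z''$ with diagrams $b_i$, the composite is
$$(g'a_0\circ b_rg;\ f_1'f_1,\ldots,f_r'f_r).$$
This is associative, and compatible with faces by the interchange law. Passing to chain complexes by means of the shuffle product makes $\cA_s$ a dg category,
concentrated in non-negative homological degrees. The complex (\ref{bar}) is the Hochschild complex of $\cB(n,m)$ with coefficients in the bimodule $\Hom(aZ,Z'a')$.

The \emph{parity} of $Z$ is $n$ modulo $2$. There are no morphisms between objects of different parity. Taking $r=0$ and $a_0=1_n$ gives functors $\cB_s(n,n)\to\cA_s$. There is also a dg functor
$$\pi:\cA_s\to\Cob(A_s).$$
It glues the top of the rectangle to the bottom, glues a cobordism $aZ\to Z'a$ to itself along $a$, and vanishes for $r>0$. Let $\kappa$ be $\pi$ followed by filling the hole of the annulus with a disk.

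We regard $X^j$ as the object $1_j$, and choose the seam so that $I\in\cB_2(0,0)$ and $J\in\cB_2(1,1)$. Thus $I$ joins the two side points, while $J$ joins the upper one to the top and the lower one to the bottom.
For $T=I,J$, write $Y\cdot T$ for the result of placing $T$ to the right of $Y$. This is a dg functor $\cA_0\to\cA_2$; for $T=J$ it adds a vertical strand to each $a_i$. We omit the dot when there
is no danger of confusion with stacking. The objects $X^j$, $X^jI$ and $X^jJ$ are called \emph{standard}.

\begin{definition}[Width]
The \emph{width} of $Z\in\cA_s$ is $s/2$ plus the number of essential circles in $\pi Z$. Thus $X^k$, $X^{k-1}I$ and $X^{k-1}J$ have width $k$.
\end{definition}

\begin{lemma}\label{isotopy}
If $\pi Z$ is isotopic to the union of a standard diagram $Y$ and $c$ trivial circles, then $Z\cong(q+q^{-1})^cY$ in the additive closure of $H_0(\cA_s)$.
\end{lemma}

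\begin{proof}
Small circles away from the seam are removed inside the rectangle, so it suffices to show that isotopic diagrams are isomorphic. An isotopy is a sequence of isotopies in the rectangle and of
moves $Wb\leftrightarrow bW$, in which a tangle $b$ with a single cup or cap crosses the seam. Let $b^*$ be $b$ reflected top to bottom, and let $\iota:1\to bb^*$ and $\tau:b^*b\to1$ be the
usual disk and saddle cobordisms, which satisfy the zigzag identities. Write $(g)_a$ for the $0$-simplex given by $g:aZ\to Z'a$, and set
$$u=(\Id)_b:Wb\to bW,\qquad v=(W\iota\circ\tau W)_{b^*}:bW\to Wb .$$
In $H_0$ we have $(g\circ fZ)_{a_0}=(Z'f\circ g)_{a_1}$ for every $1$-simplex $(g;f)$. Taking $f=\tau$ and $f=\iota$ gives
$$vu=(Wb\tau\circ W\iota b)_1=\Id,\qquad uv=(b\tau W\circ\iota bW)_1=\Id. \qedhere$$
\end{proof}

Call a complex $V$ of graded $\Bbbk$-modules \emph{tame} if each $H_i(V)$ is finitely generated, $H_i(V)=0$ for $i\ll0$, and the least $q$-degree in $H_i(V)$ tends to infinity with $i$.
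This property is preserved by cones. Let $\chi(V)$ be $1-q^4$ times the graded Euler characteristic over $\Z$, so that $\chi(\Bbbk)=1$.

\begin{lemma}\label{small}
The complexes $\cA_s(Z,Z')$ are tame, and $\chi(\cA_0(X^i,X^j))=(X^i,X^j)$.
\end{lemma}

\begin{proof}
The morphism spaces of $\cB(n,m)$ are free over $\Bbbk$, so its Hochschild homology is Morita invariant. Every diagram is a sum of shifts of crossingless matchings. Up to a quasi-isomorphism, natural in the
coefficient bimodule, we may therefore let the $a_i$ in (\ref{bar}) run over one representative of each matching. We may also normalize, dividing the factors $\Hom(a_{i-1},a_i)$ with $a_{i-1}=a_i$ by $\Bbbk\cdot\Id$. Call the result the
\emph{small model}. Its last $r$ tensor factors are free of finite rank and lie in positive degrees, so it is tame.

Let $G$ be the matrix of graded ranks of $\Hom(a,a')$, indexed by the matchings in $\cB(i,j)$. Then $G\equiv1$ modulo $q$, and the small model gives
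$$\chi(\cA_0(X^i,X^j))=\sum_{r\geq0}(-1)^r\operatorname{tr}\big(G(G-1)^r\big)=\operatorname{tr}(GG^{-1}).$$
This is the number of matchings of $i+j$ points.
\end{proof}

For $Z\in\cA_2$ and $T=I,J$, let $Z\#T\in\cA_0$ be obtained by gluing the left-right mirror image of $T$ to the right side of $Z$. This closes the arc of $Z$ to a circle, so the width of $Z\#T$ is at most that of $Z$.

\begin{lemma}\label{adjunction}
There is a $0$-simplex $\eta:Z\to(Z\#T)\cdot T$ of $q$-degree one such that
$$q\,\cA_0(Z\#T,Y)\to\cA_2(Z,Y\cdot T),\qquad f\mapsto(f\cdot T)\circ\eta$$
is a quasi-isomorphism for every $Y$, and such that
$$q\Hom(\kappa(Z\#T),\emptyset)\to\Hom(\kappa Z,\kappa T),\qquad f\mapsto(f\cdot T)\circ\kappa\eta$$
is an isomorphism.
\end{lemma}

\begin{proof}
Picture a cobordism out of $Z\#T$ in the thickened annulus, with its source on the floor. Drag the mirror copy of $T$ outward, up the outer wall and onto the ceiling, where it arrives as $T$. This homeomorphism of the
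thickened annulus preserves the thickened seam and extends over the filled hole. It turns cobordisms $Z\#T\to Y$ into cobordisms $Z\to Y\cdot T$, and raises degrees by one.

Let $\eta$ be the image of the identity of $Z\#T$. Then $(f\cdot T)\circ\eta$ is isotopic to the image of $f$. In the disk this proves the second statement. For the first, let $Z\in\cB_2(n,n)$, $T\in\cB_2(w,w)$ and $Y\in\cB(m,m)$.
On the seam the homeomorphism induces the equivalence $\beta:\cB(n+w,m)\to\cB(n,m+w)$ which bends the last $w$ bottom points to the top. On the complementary ball it induces isomorphisms
$$q\Hom(a(Z\#T),Ya')\cong\Hom(\beta(a)Z,(Y\cdot T)\beta(a')),$$
natural in $a$ and $a'$. Our map is the map of Hochschild complexes induced by this equivalence of categories and isomorphism of bimodules, so it is a quasi-isomorphism.
\end{proof}

\subsection{Twisted complexes}
A \emph{module} is a contravariant dg functor from $\cA_s$ to complexes of graded $\Bbbk$-modules. It is \emph{tame} if all its values are. We identify $Z$ with the module $\cA_s(-,Z)$.
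A \emph{twisted complex} is a module which, if its differential is forgotten, is a direct sum of \emph{cells} $q^jZ[i]$ with $i$ bounded below. By a \emph{tame twisted complex} we mean one in which only finitely many diagrams $Z$ occur, and only
finitely many cells have $i$ or $j$ below any given bound.

A dg functor can be applied to a twisted complex cell by cell. If $C$ is a tame twisted complex, then $\pi C$ is a tame chain complex, and we write $\chi(C)=\chi(\pi C)$.
By lemmas \ref{isotopy} and \ref{small}, $C$ is also a tame module, and when $s=0$
\begin{equation}\label{pairing}
\chi(C(X^j))=(X^j,\chi(C)).
\end{equation}

We say that a module is \emph{$k$-acyclic} if its value on each object of width at most $k$ is acyclic, and that a map is a \emph{$k$-equivalence} if its cone is $k$-acyclic. By lemma \ref{isotopy} this need only be checked on standard objects.
The next lemma is a standard fact about dg modules, cf. \cite{Keller}.

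\begin{lemma}\label{whitehead}
Let $C$ be a twisted complex whose cells have width at most $k$. If $K$ is $k$-acyclic, then the complex $\Hom(C,K)$ is acyclic. Hence maps out of $C$ lift, uniquely up to homotopy, along $k$-equivalences, and a $k$-equivalence
between two such twisted complexes is a homotopy equivalence.
\end{lemma}

\begin{proof}
The cells of homological degree at most $i$ form a submodule. So $\Hom(C,K)$ is the limit of a tower of surjections whose kernels are products of shifts of the acyclic complexes $K(Z)$. The other statements follow by taking $K$ to be a cone.
\end{proof}

\subsection{Attaching projectors}
The projectors give tame twisted complexes with Euler characteristics $\phi_k$, $\psi^I_k$ and $\psi_k^J$:
\begin{itemize}
\item $\Phi_k$ is $P_k$, regarded as a complex over $\cB(k,k)$;
\item $\Psi_k^I$ is the complex over $\cB_2(k-1,k-1)$ obtained from $P_k$ by moving its last top point and its last bottom point to the right side;
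\item $\Psi^J_k$ is the complex over $\cB_2(k,k)$ obtained by stacking $P_k$ on top of $X^{k-1}J$.
\end{itemize}
In the next two lemmas $(Y,E)$ is one of the pairs
$$(X^k,\Phi_k),\qquad(X^{k-1}I,\Psi^I_k),\qquad(X^{k-1}J,\Psi_k^J).$$
The first lemma is an orthogonality statement of the kind found in \cite{CH, HRW2}. It is the reason for working in the derived category.

\begin{lemma}\label{orthogonal}
\begin{enumerate}
\item $Y$ is a submodule of $E$, and the cells of $E/Y$ have width less than $k$ and positive homological degree.
\item $E$ is $(k-1)$-acyclic.
\item $H_*(E(Y))$ vanishes in negative $q$-degrees. In $q$-degree zero it is $\Z$, generated by the inclusion $Y\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $\pi E$ is obtained from $P_k$ by closing $k-s/2$ strands around the hole. A matching $D$ gives rise to $k-s/2$ essential circles only if each of these strands closes up on itself, that is, only if $D=1_k$.
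Now apply theorem \ref{projector}(1).

For the other two parts, filter the small model of $E(Z)$ by $r$. The $r$th quotient is a sum of complexes $\Hom(aZ,Ea')$, each tensored with a free module lying in $q$-degrees at least $r$. By (\ref{disk hom}),
$\Hom(aZ,Ea')$ is the evaluation of a closed diagram containing one box labelled $P_k$. If an arc of this diagram joins two top points of the box, then an innermost such arc is a turnback, and the complex is contractible.

(2) Let $Z$ be standard of width $j<k$. The $k$ strands leaving the top of the box enter the mirror image of $aZ$. To reach the bottom of the box they must cross a horizontal line in it. For $\Phi_k$ and $\Psi_k^J$ take the line between
$a$ and $Z$, and for $\Psi^I_k$ take a line between the two side points. This line meets the diagram in at most $j$ points. So two top points are joined, and every quotient of the filtration is contractible.

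(3) Let $Z=Y$, and consider a term in which no two top points of the box are joined. Then $a$ is the identity matching, and the closed diagram is the planar trace of $P_k$ together with some circles. So there is a free graded module $V$ with
$$\Hom(Y,Ea')\cong V\otimes\Hom(1_k,P_k),$$
and the subcomplex $\Hom(Y,Ya')$ corresponds to $V\otimes\End(1_k)$. The diagrams $Y$ and $Ya'$ in the rectangle have no circles, so $V$ vanishes in negative degrees. By theorem \ref{projector}(1), $\Hom(1_k,P_k)/\End(1_k)$ lies in positive degrees. Hence
the only contribution in $q$-degrees $\leq0$ comes from $r=0$ and $a=a'=1$, and it is $\Z\cdot\Id_Y$.
\end{proof}

A twisted complex is \emph{built from $E$} if it has an exhaustive filtration $0=C^0\subset C^1\subset\cdots$, by submodules spanned by cells, whose successive quotients are finite sums of shifts $q^jE[i]$. Such a complex is $(k-1)$-acyclic.

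\begin{lemma}\label{attach}
Let $B\to K$ be a $(k-1)$-equivalence from a tame twisted complex to a tame module. It extends to a $(k-1)$-equivalence $B'\to K$ which is a quasi-isomorphism on $Y$, where $B'\supset B$ is a tame twisted complex and $B'/B$ is built from $E$.
\end{lemma}

\begin{proof}
We construct $B=B^0\subset B^1\subset\cdots$, with compatible maps to $K$ whose cones $K^t$ are tame and $(k-1)$-acyclic. If $K^t(Y)$ is acyclic we stop. Otherwise let $i_t$ be the least homological degree in which it has homology.
Choose finitely many homogeneous generators of the $\Bbbk$-module $H_{i_t}(K^t(Y))$. If the part of this module in its lowest $q$-degree is a free abelian group, choose the generators of that $q$-degree to be a basis.

By lemmas \ref{whitehead} and \ref{orthogonal}(1), the restriction $\Hom(E,K^t)\to K^t(Y)$ is a quasi-isomorphism. So the generators extend to a map $F\to K^t$, where $F$ is a finite sum of shifts $q^jE[i_t]$.
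A map to the cone $K^t$ consists of a map $F[-1]\to B^t$ and a nullhomotopy of its composite to $K$. These define $B^{t+1}=\Cone(F[-1]\to B^t)$ and its map to $K$, and $K^{t+1}=\Cone(F\to K^t)$. This module is tame, and it is
$(k-1)$-acyclic by lemma \ref{orthogonal}(2). The long exact sequence shows that $i_{t+1}>i_t$. Hence $B'=\bigcup B^t$ has finitely many cells in each homological degree, and $B'\to K$ is a $(k-1)$-equivalence and a quasi-isomorphism on $Y$.

It remains to check that the exponents $j$ tend to infinity if the process does not stop. Those used at step $t$ are at least $d_t$, the lowest $q$-degree in $H_*(K^t(Y))$. By lemma \ref{orthogonal}(3), $d_{t+1}\geq d_t$.
Suppose that $d_t=d$ for all $t\geq t_0$. By the same lemma, in $q$-degree $d$ step $t$ takes the cone of a map from $\Z^g[i_t]$, where $g$ is the number of generators chosen in that $q$-degree.
At time $t_0$ the homology in $q$-degree $d$ is bounded in homological degree, by tameness. So for large $t$ it is concentrated in degree $i_t$. One step later it is a subgroup of $\Z^g$ in degree $i_t+1$, and is therefore free.
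The following step uses a basis and kills it. This contradiction shows that $d_t\to\infty$.
\end{proof}

\section{Handle Slides}\label{slides}

We now define the objects $\Theta_k$ and prove the main theorems. The arcs $\kappa I$ and $\kappa J$ are isotopic in the disk. Use this isotopy to identify both with one arc $U$, and consider the tame modules
$$M_0(Y)=\Hom(\kappa Y,\emptyset),\qquad M_2(Z)=\Hom(\kappa Z,U).$$
Let $M_s^{k}$ be the summand of $M_s$ supported on objects with the parity of $k$. By the Yoneda lemma, a map from a twisted complex $C$ to $M_0$ is the same as a chain map $\kappa C\to\emptyset$, and similarly for $M_2$.
The module $M_2$ does not distinguish between $I$ and $J$. The plan is to approximate it from both sides of the hole and compare the results.

\begin{proposition}\label{existence}
For every $k\geq0$ there is a tame twisted complex $\Theta_k$ over $\cA_0$, whose cells have width at most $k$ and the parity of $k$, together with a $k$-equivalence $\epsilon:\Theta_k\to M_0^k$.
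The pair $(\Theta_k,\epsilon)$ is unique up to homotopy equivalence, and $\chi(\Theta_k)=\theta_k$.
\end{proposition}

\begin{proof}
Start with $\Theta_{-2}=\Theta_{-1}=0$. In $\cA_0$ the parity of an object is that of its width, so $\Theta_{k-2}\to M_0^{k-2}=M_0^k$ is a $(k-1)$-equivalence. Lemma \ref{attach}, applied to $(X^k,\Phi_k)$, extends it to the required $\Theta_k$.
Uniqueness is lemma \ref{whitehead}.

Let $j\leq k$ and $j\equiv k$ modulo $2$. By (\ref{pairing}),
$$(X^j,\chi(\Theta_k))=\chi(M_0(X^j))=[2]^j .$$
By linearity $(\phi_j,\chi(\Theta_k))=[j+1]$ for the same values of $j$. Since $\chi(\Theta_k)$ is a combination of these $\phi_j$, it is the element (\ref{theta}).
\end{proof}

Placing $T=I$ or $J$ next to the chain map $\epsilon:\kappa\Theta_k\to\emptyset$ gives a chain map $\kappa(\Theta_kT)\to U$, and hence a map of modules $\epsilon T:\Theta_kT\to M_2$.

\begin{proposition}\label{approximation}
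The maps $\epsilon I:\Theta_kI\to M_2^k$ and $\epsilon J:\Theta_kJ\to M_2^{k+1}$ are $(k+1)$-equivalences.
\end{proposition}

\begin{proof}
Let $Z$ have width at most $k+1$. We may assume that it has the parity of the cells of $\Theta_kT$, since otherwise both modules vanish on it. Then $Z\#T$ has the parity of $k$ and width at most $k+1$, so its width is at most $k$.
The maps of lemma \ref{adjunction} form a square
$$\begin{CD}
q\,\Theta_k(Z\#T)@>>>(\Theta_kT)(Z)\\
@V{\epsilon}VV@VV{\epsilon T}V\\
q\,M_0(Z\#T)@>>>M_2(Z),
\end{CD}$$
which commutes because $\kappa$ is a functor. The bottom map is an isomorphism. The top map is a quasi-isomorphism on each cell, and therefore a quasi-isomorphism. The left map is a quasi-isomorphism by proposition \ref{existence}. Hence so is the right map.
\end{proof}

\begin{definition}[$\Omega$]
At level $N$, set $\Omega_+=\Theta_{N-1}$, $\Omega_-=\Theta_{N-2}$ and $\Omega=\Omega_+\oplus\Omega_-$.
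\end{definition}

\begin{theorem}\label{triangle}
Let $N\geq2$ and $\{T,T'\}=\{I,J\}$. Up to homotopy there is a unique map $h:\Omega_-T'\to\Omega_+T$ with $\epsilon T\circ h\simeq\epsilon T'$. It fits into an exact triangle
$$\Omega_-T'\xrightarrow{\ h\ }\Omega_+T\longrightarrow C^T\longrightarrow\Omega_-T'[1],$$
where $C^T$ is a tame twisted complex built from $\Psi_N^T$, and $\chi(C^T)=[N]\,\psi_N^T$.
\end{theorem}

\begin{proof}
The cells of $\Omega_-T'$ and $\Omega_+T$ have the same parity, and their widths are at most $N-1$ and $N$ respectively. Let $K$ be the summand of $M_2$ of this parity. By proposition \ref{approximation},
$\Omega_-T'\to K$ is an $(N-1)$-equivalence and $\Omega_+T\to K$ is an $N$-equivalence. Lemma \ref{whitehead} gives the existence and uniqueness of $h$.

The only standard object of width $N$ and of this parity is $X^{N-1}T$. So lemma \ref{attach} extends $\Omega_-T'\to K$ to an $N$-equivalence $B'\to K$, where $C^T=B'/\Omega_-T'$ is built from $\Psi_N^T$.
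By lemma \ref{whitehead} this map lifts to a homotopy equivalence $B'\to\Omega_+T$, whose restriction to $\Omega_-T'$ is $h$. This gives the triangle.

Finally, $\theta_{N-1}T-\theta_{N-2}T'=\chi(C^T)=c\,\psi_N^T$ for some $c\in\Z((q))$. The coefficient of $X^{N-1}T$ is $[N]$ on the left, and it is $c$ on the right by lemma \ref{orthogonal}(1).
\end{proof}

\begin{remark}
The identity $\theta_{N-1}T-\theta_{N-2}T'=[N]\psi^T_N$ is the one behind Lickorish's proof of the handle slide property \cite{Lickorish}. For $N=2$ we have $\Omega_-=\emptyset$, and $h$ is the saddle from $T'$ to the cell $q^{-1}XT$ of $\Omega_+T$.
\end{remark}

Applying $\pi$ returns us to the setting of \cite{CK} and proves the conjecture.

\begin{theorem}\label{conjecture}
For every $N\geq2$, the complex $\pi\Omega\in\Kom^N(A_0)$ has Euler characteristic $\omega_N$ modulo $\inp{p_N}$, and its coset is invariant under handle slides. More precisely,
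$$(\pi\Omega_\pm)I+\inpp{P_N}=(\pi\Omega_\mp)J+\inpp{P_N}.$$
\end{theorem}

\begin{proof}
The Euler characteristic is given by proposition \ref{existence}. The cones of the two chain maps $\pi h$ have Euler characteristics $[N]\psi^T_N\in\inp{p_N}$, so they lie in $\inpp{P_N}$ by theorem \ref{classification}.
This gives the displayed equalities, and their direct sum gives $(\pi\Omega)I\sim(\pi\Omega)J$.
\end{proof}

\subsection{A non-zero Verdier quotient}
Corollary \ref{trivial} shows that no localization at the whole ideal $\inpp{P_N}$ can retain the map $h$. The cones $C^T$ involve only the two partial traces $\Psi_N^T$, and these can be killed without collapsing the derived category.
Let $\cH^k$ be the homotopy category of tame twisted complexes over $\cA_2$ with cells of width at most $k$. It is triangulated. Let $\cN\subset\cH^N$ consist of the objects isomorphic to the sum of a complex built from $\Psi_N^I$ and
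a complex built from $\Psi_N^J$.

\begin{theorem}\label{quotient}
The subcategory $\cN$ is thick, and the functor
$$\cH^{N-1}\longrightarrow\cH^N/\cN$$
to the Verdier quotient is an equivalence. In this quotient the maps $h$ give isomorphisms $\Omega_\pm I\cong\Omega_\mp J$, and hence $\Omega I\cong\Omega J$. These objects are not zero.
\end{theorem}

\begin{proof}
The objects of $\cN$ are $(N-1)$-acyclic. Conversely, let $K\in\cH^N$ be $(N-1)$-acyclic. Apply lemma \ref{attach} to $0\to K$, first with $\Psi^I_N$ and then with $\Psi_N^J$. These have opposite parities, so the two steps do not interact. The result is an $N$-equivalence
from an object of $\cN$ to $K$, which is an isomorphism in $\cH^N$ by lemma \ref{whitehead}. Thus $\cN$ consists of all $(N-1)$-acyclic objects, and so it is thick.

By lemma \ref{whitehead} there are no non-zero morphisms from objects of $\cH^{N-1}$ to objects of $\cN$. Hence morphisms out of objects of $\cH^{N-1}$ are unchanged in the quotient, and the functor is fully faithful. Given any $K\in\cH^N$, apply lemma \ref{attach}
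to $0\to K$ with $\Psi_k^I$ and $\Psi_k^J$ for $k=1,\ldots,N-1$ in turn. This produces an $(N-1)$-equivalence $B\to K$ with $B\in\cH^{N-1}$. Its cone lies in $\cN$, so the functor is essentially surjective.

The maps $h$ become invertible by theorem \ref{triangle}. By proposition \ref{approximation}, each of $\Omega_\pm I$ has homology $\End(U)\neq0$ on one of the objects $I$, $J$, which have width one. So it does not lie in $\cN$.
\end{proof}

Unlike cosets, isomorphism classes in $\cH^N/\cN$ are not determined by the Euler characteristic. For example, $I\oplus I[1]$ is not zero there.

\subsection{Relation to the objects at low levels}
For $N=2$ the object of \cite{CK} has Euler characteristic $X+[2]$, and ours has $1+[2]X$. Since $[2]^2=1+[3]\equiv1$, the two differ by the unit $[2]$. For $N=3$ we have $[4]=[2]([3]-1)$, so $[3]\equiv1$ and
$\chi(\Omega)\equiv X^2+[2]X$, which is the Euler characteristic of the object of \cite{CK}. By theorem \ref{classification} we recover their cosets, in the first case up to a disjoint trivial circle.
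At every level, $\chi(\Omega_+)$ and $\chi(\Omega_-)$ are, modulo $p_N$, the two parity components of $\omega_N$ used for manifolds with a spin structure \cite{Blanchet}.

\subsection{Summary}
The element $\omega_N$ has a canonical categorification for every $N$. It is invariant under handle slides both as a coset and in the quotient of theorem \ref{quotient}. We have not constructed a homology theory for $3$-manifolds, and
theorem \ref{classification} shows that cosets cannot supply one. In a disk without marked points the ideal $\inp{p_N}$ is generated by $[N+1]$. So the coset of any complex assigned to a surgery link is precisely the class of its
Euler characteristic in $R^N/([N+1])$.

\end{document}
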